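\documentclass[a4paper,reqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ed}{\stackrel{(d)}{=}}
\def\p{\mathbb{P}}
\def\e{\mathbb{E}}
\def\R{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{On the dimension of self-similar Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov process on a cone is self-similar if multiplying it by a constant amounts to changing its time scale and its starting point. We prove that dimension four is universal for these processes. Outside a set which it never visits, every self-similar Hunt process, on a cone of any finite or infinite dimension, is carried into $\R^4$ by a homeomorphism which commutes with dilations and preserves the norm. The reason is that its angular part always lives on a set of topological dimension at most one, and this remains true with any number of scaling parameters. We then show that a continuous self-similar process, Markovian or not, is a continuous homogeneous function of a self-similar diffusion in $\R^4$ issued from $0$ if and only if it obeys Blumenthal's zero-one law. Both results are false with $\R^3$ in place of $\R^4$. Finally, fractional Brownian motion with $H\ne1/2$ has a non-anticipating representation of this kind in $\R^d$ if and only if $d\ge4$.
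\end{abstract}

\noindent{\it Keywords}: Self-similarity, Hunt process, Markov additive process, topological dimension, fractional Brownian motion.\\

\noindent{\it AMS MSC 2020}: 60G18, 60J25, 60G22, 54F45

\section{Introduction}

A Markov process $\{X,\p_x\}$ with values in a cone is a self-similar Markov process (ssMp) with index $\alpha$ if
\begin{equation}\label{scal}
\{(X_{c^\alpha t})_{t\ge0},\p_{cx}\}=\{(cX_t)_{t\ge0},\p_x\}
\end{equation}
for every $c>0$ and every state $x$. By the work of Lamperti \cite{la72}, Kiu \cite{ki}, Chaumont, Pant\'i and Rivero \cite{cpr} and Alili, Chaumont, Graczyk and \.Zak \cite{acgz}, an $\R^d$-valued ssMp is, until it reaches $0$, a time change of $Je^{\xi}$, where $(J,\xi)$ is a Markov additive process. The modulator $J$ is a Markov process on the unit sphere.\\

This representation is explicit when the modulator has finitely many states. Such is the case on the line, where entrance laws and recurrent extensions at $0$ are also understood, see \cite{ddk} and \cite{ppr}. Jacobsen and Yor \cite{jy} considered processes which scale separately in each coordinate. Chaumont and Lamine \cite{cl} represented these multi-self-similar processes by means of a modulator in $\{-1,1\}^d$, and pointed out that no complete description of ordinary ssMp's in $\R^d$ was available. Since then, Kyprianou, Rivero, \c{S}eng\"ul and Yang \cite{krsy} have given sufficient conditions for starting such a process from $0$, the main difficulty being the generality of the modulator. This leads to two questions. How does the class of ssMp's grow with $d$? How does it compare with the class of all self-similar processes, which Lamperti \cite{la62} identified as the possible scaling limits?\\

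We answer the first question in Section \ref{s2}: up to homeomorphism and exceptional sets, the class stops growing at $d=4$. Theorem \ref{th1} states that the angular part of a self-similar or multi-self-similar Hunt process lives on an invariant set of topological dimension at most one. No duality, irreducibility or absolute continuity is assumed. The process may jump, start from $0$ and return to $0$, and its state space may be infinite dimensional. It follows that every ssMp has a homeomorphic copy in $\R^4$ with the same radial part, see Theorem \ref{th2}.\\

The second question is treated in Section \ref{s3}. Knight's prediction process \cite{kn} makes an arbitrary process Markovian on a space of measures, and infinite dimensional Markovian representations of fractional Brownian motion are constructed in \cite{cc} and \cite{hs}. We prove in Theorem \ref{th3} that, for continuous self-similar processes, four dimensions suffice and three do not, the only constraint being the zero-one law at time $0$. A complete description of self-similar diffusions in $\R^4$ would therefore have to account for all these processes. In Theorem \ref{th4} we determine the smallest dimension of a continuous Markovian lift of fractional Brownian motion. It is four if the lift is self-similar, and three otherwise. All our representations are topological: they are not smooth, and their state spaces are Borel sets which need not be closed.\\

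Several classical ideas enter the proofs. The use of potentials as coordinates is due to Ray \cite{ra}; for their semimartingale property see \cite{cjps}. We build deterministic compact sets from tightness, as Lyons and R\"ockner \cite{lr} do for capacities. The embeddings come from the Menger--N\"obeling theorem, and the lower bounds from a probabilistic form of Moore's theorem on triods \cite{mo}.

\section{The state space of ssMp's}\label{s2}

\subsection{Hunt processes with scaling.}

By a Lusin space we mean a space homeomorphic to a Borel subset of a compact metric space. A Hunt process $\{X,\p_x\}$ on a Lusin space $E$ is a Borel family of laws on the c\`adl\`ag $E$-valued paths, with $\p_x(X_0=x)=1$, which has the following two properties under every initial law, in the usual augmentation $(\mathcal F_t)$ of its filtration:
\begin{itemize}
\item[$(a)$] it is strong Markov,
\item[$(b)$] $X_T=X_{T-}$ a.s.~on $\{0<T<\infty\}$, for every predictable time $T$.
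\end{itemize}
A cemetery, if there is one, counts as a point of $E$. A diffusion is a Hunt process with continuous paths. We say that $X$ is Feller if its semigroup preserves the bounded continuous functions on $E$. A Borel set $E'$ is invariant if, for all $x\in E'$, $\p_x$-a.s.~the path and its left limits remain in $E'$. The restriction of $X$ to an invariant set is again a Hunt process.\\

Let $r\ge0$ be an integer and let $G=(0,\infty)^r$ be the multiplicative group, which is a single point if $r=0$. For $c\in G$ and $\alpha\in\R^r$, write $c^\alpha=\prod_ic_i^{\alpha_i}$.

\begin{definition}\label{def1}
Let $E$ be a Lusin space with a distinguished point $0$ such that $E\setminus\{0\}=S\times G$, with the product topology, for some Lusin space $S$. For $c\in G$, set $c(\theta,\rho)=(\theta,c\rho)$ and $c0=0$, and assume that these maps are continuous. A Hunt process on $E$ which satisfies $(\ref{scal})$ for all $c\in G$ and $x\in E$ is called a multi-self-similar Markov process (mssMp) with index $\alpha\in\R^r$.
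\end{definition}

\noindent The point $0$ need not be absorbing. The setting of \cite{cl} is $r=d$ and $S\subset\{-1,1\}^d$. When $r=1$, we write $|x|=\rho$ and $\arg x=\theta$ for $x=(\theta,\rho)$, and $|0|=0$. If moreover $x\to0$ is equivalent to $|x|\to0$, we call $E$ the cone over $S$ and $X$ an ssMp. Borel cones of $\R^d$ and of separable Banach spaces are examples. A map $g$ between cones is homogeneous if $g(cx)=cg(x)$ for all $c>0$.\\

We write $\dim$ for the topological dimension of a separable metric space. Thus $\dim\emptyset=-1$, and $\dim S\le n$ if $S$ has a base of open sets whose boundaries have dimension at most $n-1$. We use three facts from Chapters III and V of \cite{hw}:
\begin{itemize}
\item[$1.$] A subspace of a space of dimension at most $n$ has dimension at most $n$.
\item[$2.$] (Sum theorem.) A countable union of closed sets of dimension at most $n$ has dimension at most $n$.
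\item[$3.$] (Menger--N\"obeling.) A space of dimension at most one is homeomorphic to a subset of $\R^3$.
\end{itemize}
We also use that injective Borel images of Borel sets are Borel and that analytic sets are universally measurable \cite{ke}. Finally, by the section theorems \cite{dm}, two optional (resp.~predictable) processes which agree a.s.~at each bounded stopping time (resp.~predictable time) are indistinguishable.

\subsection{Area and dimension of random sets.}

Our first lemma extends to semimartingales L\'evy's theorem that the planar Brownian curve has zero area.

\begin{lemma}\label{area}
The range of an $\R^2$-valued semimartingale $V$ has zero Lebesgue measure, a.s.
\end{lemma}

\begin{proof}
Write $V=M+A$, where $M$ is a locally square integrable martingale issued from $0$ and $A$ has finite variation on compact intervals. By stopping $M$, we may assume that it is bounded in $L^2$. Let $M^c$ and $M^d$ be its continuous and purely discontinuous parts. Changing time by the inverse of $t+\mathrm{tr}\langle M^c\rangle_t$ does not affect the range. After this time change and an enlargement of the probability space, $M^c=\int\sigma\,dB$, where $B$ is a planar Brownian motion and $\sigma$ is a predictable matrix with Hilbert--Schmidt norm at most~$1$.

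Fix $T>0$ and $\delta,\eta\in(0,1)$. The martingale $M^d$ is an $L^2$ limit of martingales with finite variation, and $\sigma$ is an $L^2$ limit of elementary predictable processes. Hence on $[0,T]$,
\begin{equation}\label{dec}
V_t=\int_0^t\sigma'_s\,dB_s+L_t+A'_t,
\end{equation}
where $\sigma'$ has norm at most $1$ and is constant between consecutive points of a deterministic partition $0=t_0<\dots<t_m=T$, the process $A'$ has finite variation, and $L$ is a martingale with $L_0=0$ and $\e|L_T|^2\le\delta$.\\

For $\varepsilon>0$, set $\tau_0=0$ and $\tau_{k+1}=\inf\{t>\tau_k:|B_t-B_{\tau_k}|=\varepsilon/\eta\}$. Let $N_k$ be the number of closed squares of the grid $\varepsilon\mathbb Z^2$ which meet $B([\tau_k,\tau_{k+1}])-B_{\tau_k}$. Then $N_k\le16\eta^{-2}$, $N_k$ is independent of $\mathcal F_{\tau_k}$, and its law depends only on $\eta$. By L\'evy's theorem and bounded convergence, $s(\eta):=\eta^2\e N_k$ tends to $0$ with $\eta$. By orthogonality of martingale increments, the mean number of $k\ge1$ with $\tau_k\le T$ is at most $2T\eta^2/\varepsilon^2$. Therefore
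\begin{equation}\label{wald}
\varepsilon^2\,\e\sum_{k\ge0,\,\tau_k\le T}N_k\le(2T+\varepsilon^2\eta^{-2})\,s(\eta).
\end{equation}
Consider now the successive times at which $L$ has moved by more than $\varepsilon$ from its value at the preceding one, starting from time $0$. Let $n_L$ be their number in $(0,T]$, and define $n_{A'}$ in the same way. Orthogonality gives $\varepsilon^2\e n_L\le\delta$, while $\varepsilon n_{A'}$ is at most the total variation of $A'$.

Cut $[0,T)$ at all these times, at the $t_i$ and at the $\tau_k$. By (\ref{dec}), on each of the resulting half-open intervals contained in $[\tau_k,\tau_{k+1})$, the range of $V$ is covered by $N_k$ discs of radius $3\varepsilon$. So the area $a$ of $V([0,T))$ satisfies
\[a\le9\pi\varepsilon^2\Big(\sum_{\tau_k\le T}N_k+16\eta^{-2}(m+n_L+n_{A'})\Big).\]
As $\varepsilon\to0$, we have $\varepsilon^2(m+n_{A'})\to0$ a.s. Fatou's lemma and (\ref{wald}) then yield $\e a\le9\pi(2Ts(\eta)+16\delta\eta^{-2})$. It remains to let $\delta\to0$, and then $\eta\to0$.
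\end{proof}

The next lemma turns zero area into a deterministic set of dimension one. Let $S$ be a Borel subset of a compact metric space $\bar S$, and let $Q=[0,1]^{\mathbb N}$.

\begin{lemma}\label{nob}
Let $\Phi:S\to Q$ be a Borel injection and let $R_n$, $n\ge1$, be random compact subsets of $\bar S\times Q$. Assume that a.s., each $R_n$ is contained in the graph of $\Phi$ and its projection on any two distinct coordinates of $Q$ has zero area. Then there are deterministic compact sets $C_1\subset C_2\subset\dots\subset S$ of dimension at most one such that a.s., the projection of each $R_n$ on $\bar S$ is contained in some $C_m$.
\end{lemma}

\begin{proof}
Take independent uniform variables $a_{i,k}$ on $[0,1]$, independent of the $R_n$. Almost surely, the sets $D_i=\{a_{i,k}:k\ge1\}$ are dense and, for $i\ne j$, the set $D_i\times D_j$ misses the corresponding projection of every $R_n$. By Fubini's theorem we may fix deterministic countable dense sets $D_i$ for which this holds a.s. Define
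\[\mathcal N=\{u\in Q:u_i\in D_i\mbox{ for at most one }i\},\qquad\Gamma=\{(\theta,\Phi(\theta)):\theta\in S,\ \Phi(\theta)\in\mathcal N\}.\]
Then $\Gamma$ is Borel and $R_n\subset\Gamma$ a.s.

The sets $\{u_i<a\}$ and $\{u_i>a\}$, $a\in D_i$, form a subbase of $Q$. For $b\in D_j$, their traces on $\mathcal N_{j,b}=\mathcal N\cap\{u_j=b\}$ are both open and closed, so $\dim\mathcal N_{j,b}\le0$. The boundary in $\mathcal N$ of a finite intersection of sets of the subbase lies in a finite union of the relatively closed sets $\mathcal N_{j,b}$. By the sum theorem, $\dim\mathcal N\le1$.

Give the compact subsets of $\bar S\times Q$ the Hausdorff topology. Those which are not contained in $\Gamma$ form an analytic set, the projection of $\{(R,z):z\in R\setminus\Gamma\}$. By inner regularity, for all $n$ and $l$, there is a compact family of compact subsets of $\Gamma$ to which $R_n$ belongs with probability at least $1-1/l$. The union $\Gamma_{n,l}$ of this family is a compact subset of $\Gamma$. Let $C_m$ be the projection on $\bar S$ of $\bigcup_{n,l\le m}\Gamma_{n,l}$. On this compact union, the projections on $\bar S$ and on $Q$ are both continuous and injective. Hence $C_m$ is homeomorphic to a subset of $\mathcal N$, and the lemma follows.
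\end{proof}

\subsection{The reduction to dimension four.}

\begin{theorem}\label{th1}
Let $\{X,\p_x\}$ be an mssMp on $E=(S\times G)\cup\{0\}$ and let $\mu$ be a $\sigma$-finite measure on $E$. There is a Borel set $S'\subset S$ with $\dim S'\le1$ such that $E'=(S'\times G)\cup\{0\}$ is invariant and $\mu(E\setminus E')=0$.
\end{theorem}

\begin{proof}
We may assume that $\mu$ is a probability measure which charges $0$. Write $X_t=(\Theta_t,\rho_t)$ when $X_t\ne0$, and set
\[\zeta=\inf\{t:X_t=0\mbox{ or }X_{t-}=0\},\qquad A_t=\int_0^{t\wedge\zeta}\rho_s^{-\alpha}\,ds.\]
This is the clock of the Lamperti representation. It is finite for $t<\zeta$, and also for $t=\zeta<\infty$ if $X_{\zeta-}\ne0$.\\

We first construct coordinates on $S$. For an integer $\lambda\ge1$ and a continuous function $\varphi:S\to[0,1]$, let
\[I_t=\lambda\int_0^{t\wedge\zeta}e^{-\lambda A_s}\varphi(\Theta_s)\,dA_s,\qquad f(\theta)=\e_{(\theta,\rho)}(I_\infty).\]
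By (\ref{scal}) and a change of variable, this expectation does not depend on $\rho$. The function $f$ is Borel with values in $[0,1]$, and $f\to\varphi$ pointwise as $\lambda\to\infty$, by right continuity of the paths. Letting $\lambda$ vary, and $\varphi$ run through a countable family which separates points, we obtain a sequence $(f_i)$ such that $\Phi=(f_i):S\to Q$ is injective.

Fix one of these functions $f$ and an initial law on $E\setminus\{0\}$, and let $M$ be the c\`adl\`ag martingale $\e(I_\infty\,|\,\mathcal F_t)$. We claim that a.s.,
\begin{align}
M_t&=I_t+e^{-\lambda A_t}f(\Theta_t)&&\mbox{for all }t<\zeta,\label{opt}\\
M_{t-}&=I_t+e^{-\lambda A_t}f(\Theta_{t-})&&\mbox{for all finite }t\in(0,\zeta]\mbox{ such that }X_{t-}\ne0.\label{pre}
\end{align}
Identity (\ref{opt}) holds at each stopping time by the strong Markov property, hence at all times by optional section. Next let $T$ be a bounded predictable time. The event $D=\{0<T\le\zeta,\ X_{T-}\ne0\}$ belongs to $\mathcal F_{T-}$. On $D$ we have a.s.~$X_T=X_{T-}$, so that $T<\zeta$ and $M_T=I_T+e^{-\lambda A_T}f(\Theta_{T-})$. The right hand side is $\mathcal F_{T-}$-measurable, and $M_{T-}=\e(M_T\,|\,\mathcal F_{T-})$. Thus (\ref{pre}) holds at $T$, and the claim follows by predictable section.

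By (\ref{opt}), on $\{t<\zeta:A_t\le n\}$ the process $f(\Theta_t)$ coincides with the semimartingale $e^{\lambda(A_t\wedge n)}(M_t-I_t)$. Lemma \ref{area} then shows that $\{(f_i(\Theta_t),f_j(\Theta_t)):t<\zeta\}$ has zero area a.s.\\

We now go beyond time $\zeta$. Let $(T_l)$ be a sequence of stopping times which includes the rational times and exhausts the jumps of $X$. Let $\zeta_l$ be the value of $\zeta$ for the path shifted by $T_l$. Every $t$ with $X_t\ne0$ lies in some interval $[T_l,T_l+\zeta_l)$, since either $t=0$, or $X_{t-}\neq0$, or $t$ is a jump time. Every $t>0$ with $X_{t-}\ne0$ lies in some $(T_l,T_l+\zeta_l]$. By the strong Markov property at the times $T_l$, the following hold $\p_\mu$-a.s.:
\begin{itemize}
\item[$(i)$] $\Phi(\Theta)$ is right continuous at every $t$ such that $X_t\ne0$,
\item[$(ii)$] its left limit is $\Phi(\Theta_{t-})$ at every $t>0$ such that $X_{t-}\ne0$,
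\item[$(iii)$] $\{(f_i(\Theta_t),f_j(\Theta_t)):X_t\ne0\}$ has zero area, for all $i\ne j$.
\end{itemize}
Fix a metric on $E$, and let $R_n$ be the closure in $\bar S\times Q$ of
\[\{(\Theta_t,\Phi(\Theta_t)):t<n,\ \mathrm{dist}(X_t,0)>1/n\}.\]
By $(i)$, rational times give the same closure, so $R_n$ is a random compact set. By $(i)$ and $(ii)$, every point of $R_n$ is of the form $(\Theta_t,\Phi(\Theta_t))$ with $X_t\neq0$, or $(\Theta_{t-},\Phi(\Theta_{t-}))$ with $X_{t-}\neq0$. Since $X$ has countably many jumps, $(iii)$ shows that Lemma \ref{nob} applies. Let $(C_m)$ be the sequence it provides.\\

It remains to produce an invariant set. Let $\Lambda$ be the set of paths such that, for every $n$ and every neighborhood $U$ of $0$, the set $\{\Theta_t:t<n,\ X_t\notin U\}$ is contained in some $C_m$. It suffices to check this for closed balls $U$ of rational radius and for rational $t$, so $\Lambda$ is Borel. It is stable under time shifts and under the rescalings in (\ref{scal}), and $\p_\mu(\Lambda)=1$. Hence
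\[E'=\{x\in E:\p_x(\Lambda)=1\}\]
is Borel, carries $\mu$, contains $0$ and is stable under $G$. It is therefore of the form $(S'\times G)\cup\{0\}$. Taking $t=0$ shows that $S'\subset\bigcup_mC_m$, so $\dim S'\le1$ by the sum theorem.

Let $x\in E'$ and let $T$ be a bounded stopping time. Then $X_{T+\cdot}\in\Lambda$, $\p_x$-a.s., and the strong Markov property gives $X_T\in E'$ a.s. If $T$ is predictable, then also $X_{T-}\in E'$ a.s.~on $\{T>0\}$. By the two section theorems, $E'$ is invariant.
\end{proof}

\begin{theorem}\label{th2}
Let $\{X,\p_x\}$ be a Hunt process on a Lusin space $E$ and let $\mu$ be a $\sigma$-finite measure on $E$.
\begin{itemize}
\item[$(i)$] If $E$ is a cone and $X$ is an ssMp, then there are an invariant cone $E'$ which carries $\mu$ and a homogeneous homeomorphism $\psi$ from $E'$ onto a Borel cone of $\R^4$ such that $|\psi(x)|=|x|$. The process $\psi(X)$ is an ssMp with the same index as $X$.
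\item[$(ii)$] In general, there are an invariant set $E'$ which carries $\mu$ and a homeomorphism $\psi$ from $E'$ onto a Borel subset of $\R^3$.
\end{itemize}
In both cases $\psi(X)$ is a Hunt process on $\psi(E')$ with the same filtration as $X$. It is a diffusion if $X$ is, and it is Feller if $X$ is.
\end{theorem}

\begin{proof}
For $(i)$, apply Theorem \ref{th1} with $r=1$. The Menger--N\"obeling theorem and stereographic projection give an embedding $\iota$ of $S'$ in the unit sphere of $\R^4$. Set $\psi(\theta,\rho)=\rho\,\iota(\theta)$ and $\psi(0)=0$. For $(ii)$, add an isolated absorbing point $0$ to $E$, apply Theorem \ref{th1} with $r=0$, and embed $S'$ in $\R^3$.

Among the last assertions, only the Feller property needs a comment. If $x_n\to x$ in $E'$, then the laws of $X_t$ under $\p_{x_n}$ converge weakly on $E$ to its law under $\p_x$. All these laws are carried by $E'$, so they converge weakly on $E'$ by the portmanteau theorem.
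\end{proof}

\begin{remark}
The set $E\setminus E'$ cannot be dispensed with, since $\R^5$ does not embed in $\R^4$. It is never visited under $\p_\mu$, nor under $\p_0$ in case $(i)$. For Brownian motion in $\R^d$ and Lebesgue measure, one may take for $E'$ in $(ii)$ the points with at most one rational coordinate. If a Hunt process on the whole of $\R^4$ is wanted in $(i)$, it suffices to make the points outside $\psi(E')$ absorbing, at the possible cost of the Feller property.
\end{remark}

\begin{remark}
Since $|\psi(X)|=|X|$, the two processes in $(i)$ have the same zeros, the same Lamperti clock and the same additive component $\xi$. Their excursions away from $0$ correspond under $\psi$. In this sense, every way of entering from $0$ or of returning to $0$ which occurs in some dimension already occurs in dimension four.
\end{remark}

\section{Self-similar processes as functions of ssMp's}\label{s3}

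Throughout this section $H>0$. A process $Y$ is $H$-self-similar if $(Y_{ct})_{t\ge0}\ed(c^HY_t)_{t\ge0}$ for all $c>0$. It obeys the zero-one law if the $\sigma$-field $\bigcap_{t>0}\sigma(Y_s,\,0<s\le t)$ is trivial.

\subsection{From stationary diffusions to ssMp's.}\label{s31}

Let $\{\Theta,\mathbb Q_\theta\}$ be a diffusion on a Lusin space $S$. Assume that it has a stationary version $(\Theta_s)_{s\in\R}$ whose remote past $\bigcap_s\sigma(\Theta_v,\,v\le s)$ is trivial. Let $N:S\to[1,\infty)$ be a continuous function such that, for this version,
\begin{equation}\label{gauge}
\lim_{t\downarrow0}t^HN(\Theta_{\log t})=0,\quad\mbox{a.s.}
\end{equation}
Each nonzero point of the cone over $S$ is uniquely of the form $[a,\theta]:=(\theta,a^HN(\theta))$ with $a>0$, and $c[a,\theta]=[c^{1/H}a,\theta]$. Let $\p_{[a,\theta]}$ be the law of $([a+t,\Theta_{\log(1+t/a)}])_{t\ge0}$ under $\mathbb Q_\theta$. Let $\p_0$ be the law of the process issued from $0$ and equal to $[t,\Theta_{\log t}]$ for $t>0$, where $\Theta$ is stationary.

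\begin{lemma}\label{susp}
The process $\{X,\p_x\}$ so defined is a self-similar diffusion with index $1/H$. Let $y:S\to\R^k$ be continuous, with $|y|/N$ bounded. Then $g([a,\theta])=a^Hy(\theta)$, $g(0)=0$, is continuous and homogeneous, and $g(X_t)=t^Hy(\Theta_{\log t})$ under $\p_0$.
\end{lemma}

\begin{proof}
The paths are continuous, by (\ref{gauge}). The scaling property is immediate for $x\ne0$ and follows from stationarity for $x=0$. For $x\ne0$, the strong Markov property is that of $\Theta$, because
\[\log(1+(T+t)/a)=\log(1+T/a)+\log(1+t/(a+T)).\]
Under $\p_0$, the Markov property holds at each time $\varepsilon>0$, so the strong Markov property at a stopping time $T$ holds on $\{T>\varepsilon\}$, and hence on $\{T>0\}$. It holds on $\{T=0\}$ because $\mathcal F_0$ is trivial. The assertions on $g$ follow from its definition and the bound $|g(x)|\le|x|\sup(|y|/N)$.
\end{proof}

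The following example will be used several times. For a path $w$ defined on $[0,a]$ at least, write
\[w^{(a)}=(a^{-1/2}w(av))_{0\le v\le1}.\]
Fix $\beta\in(0,1/2)$. Let $S_\beta$ be the closure, for the $\beta$-H\"older norm $\|\cdot\|_\beta$ on $[0,1]$, of the smooth functions which vanish at $0$. This is a separable Banach space. It contains all functions vanishing at $0$ which are H\"older of some higher order, and changes of time scale act continuously on it. Given $\theta\in S_\beta$, extend it after time $1$ by Brownian increments to a path $w$, and let $\mathbb Q_\theta$ be the law of $(w^{(e^s)})_{s\ge0}$. This defines a diffusion. A stationary version is $(W^{(e^s)})_{s\in\R}$, where $W$ is a real Brownian motion, and its remote past is trivial by Blumenthal's law. Take
\[N(\theta)=(1+\|\theta\|_\beta)^p,\qquad p=H/(1/2-\beta).\]
We identify $[a,w^{(a)}]$ with the path $w$ on $[0,a]$, and $0$ with the path of length zero. The norm of this point of the cone is $(a^{1/2-\beta}+\|w\|_{\beta,[0,a]})^p$, so (\ref{gauge}) holds. We call the resulting ssMp the \emph{history process}. Under $\p_0$ it is $X_t=W|_{[0,t]}$. Under $\p_x$, the state $X_t$ is obtained by appending $W|_{[0,t]}$ to $x$. This depends continuously on $x$, also at $x=0$, so the history process is Feller.

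\subsection{An obstruction on the two-dimensional sphere.}

All our lower bounds rest on the next proposition. We denote by $\mathbb S^2$ the unit sphere of $\R^3$.

\begin{proposition}\label{triod}
Let $W$ be a real Brownian motion and let $(\gamma_t)_{t>0}$ be a continuous $\mathbb S^2$-valued process on the same probability space, which obeys the zero-one law. Then there is no map $\phi$ such that a.s., $\phi(\gamma_t)=W^{(t)}$ for all $t>0$.
\end{proposition}

\begin{proof}
Write $w\sim_\lambda w'$ if $w(s)=\lambda^{-1/2}w'(\lambda s)$ for all small $s$. We begin with two facts.
\begin{itemize}
\item[$(a)$] Almost surely, $W\sim_\lambda W$ holds only for $\lambda=1$.
\item[$(b)$] If $W'$ is an independent copy of $W$, then a.s.~$W\sim_\lambda W'$ holds for no $\lambda>0$.
\end{itemize}
If $W\sim_\lambda W$ with $\lambda\ne1$, then $W_s/\sqrt s$ is bounded near $0$. The law of the iterated logarithm excludes this, which proves $(a)$. For $(b)$, fix a path $W'$ which satisfies $(a)$, so that at most one $\lambda$ is possible. For a compact interval $J\subset(0,\infty)$, the event that $W\sim_\lambda W'$ for some $\lambda\in J$ is a countable union of closed sets, and it has probability $0$ or $1$ by Blumenthal's law. If it had probability $1$, repeated bisection of $J$ would show that $\lambda$ is deterministic. Then $W$ would coincide near $0$ with a deterministic function, which is absurd.\\

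Suppose now that $\phi$ exists. By a triod we mean three injective paths, its legs, which start from a common center and are otherwise disjoint. For $t_0>0$, let $(\gamma,W)$ and $(\tilde\gamma,\tilde W)$ be two copies which share $\gamma|_{(0,t_0]}$ and are conditionally independent given this path. We can choose $t_0$ so that $\p(W\ne\tilde W)>0$. Otherwise $W$ would be a function of $\gamma|_{(0,t_0]}$ for every $t_0$, hence deterministic by the zero-one law.

The existence of $\phi$ implies that $W=\tilde W$ on $[0,t_0]$. By $(a)$, the paths $\gamma$ and $\tilde\gamma$ are injective, and $\gamma_t=\tilde\gamma_{t'}$ implies that $t=t'$ and $W=\tilde W$ on $[0,t]$. So on $\{W\ne\tilde W\}$, there is a last time $\tau\in[t_0,\infty)$ at which $\gamma$ and $\tilde\gamma$ agree, and
\[\gamma([\tau/2,\tau]),\qquad\gamma([\tau,2\tau]),\qquad\tilde\gamma([\tau,2\tau])\]
are the legs of a triod. Parametrize them linearly by $[0,1]$, and let $\pi$ be the law of this triod given $\{W\ne\tilde W\}$. By $(b)$, independent triods with law $\pi$ are a.s.~disjoint.

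Choose a triod $\mathcal T$ in the support of $\pi$ for the uniform topology. Around the endpoints of its legs, choose disjoint closed spherical caps $D_1,D_2,D_3$ such that $D_i$ meets no leg other than the $i$-th. For every triod close enough to $\mathcal T$, the $i$-th leg starts outside the caps, ends in $D_i$ and avoids the other two caps. With positive probability, three independent samples of $\pi$ have this property. Stop each of their nine legs when it first hits its cap, and continue it along a radius to the center of this cap. We obtain an embedding of the complete bipartite graph $K_{3,3}$ in $\mathbb S^2$, which is impossible.
\end{proof}

\noindent In particular, both dimensions in Theorem \ref{th2} are optimal. Indeed, let $X$ be the history process and $\mu=\delta_0$. A map $\psi$ into $\R^3$ in case $(i)$, or into $\R^2$ in case $(ii)$, would contradict Proposition \ref{triod}, applied to $\arg\psi(X)$ or to the stereographic image of $\psi(X)$.

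\subsection{The representation of continuous self-similar processes.}

\begin{theorem}\label{th3}
Let $Y$ be a continuous $H$-self-similar process with values in $\R^k$, $k\ge1$. The following assertions are equivalent.
\begin{itemize}
\item[$(i)$] $Y$ obeys the zero-one law.
\item[$(ii)$] There are a self-similar diffusion $\{Z,\p_z\}$ with index $1/H$ on a Borel cone of $\R^4$ and a continuous homogeneous function $g$ on this cone such that $g(Z)$ has the law of $Y$ under $\p_0$.
\end{itemize}
For every $H$ there is a process $Y$, with $k=4$, which satisfies $(i)$ and has no such representation in $\R^3$.
\end{theorem}

\begin{proof}
That $(ii)$ implies $(i)$ is Blumenthal's law. Assume $(i)$. The process $U_s=e^{-Hs}Y_{e^s}$, $s\in\R$, is stationary and has a trivial remote past. It is enough to find a diffusion $\Theta$ as in Subsection \ref{s31} and a continuous function $y$ such that $y(\Theta)=U$ for the stationary version. Indeed, with $N=1+|y|$ we have $t^HN(\Theta_{\log t})=t^H+|Y_t|$, which tends to $0$. Then $(ii)$ follows from Lemma \ref{susp} and Theorem \ref{th2} with $\mu=\delta_0$. Our diffusion will run in cycles. During each cycle it follows a piece of $U$ which it already knows, and uses a Brownian motion to draw the next piece.\\

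We first define the dynamics. Write $U^s=(U_{s+v})_{v\le0}$ and $D=(0,\infty)\times C((-\infty,0],\R^k)$. An element $\chi=(\ell,w)$ of $D$ records the length of a cycle and the past seen from its end. Let $\kappa(\chi,\cdot)$ be the law of the pair $(\ell',w')$ obtained as follows. The length $\ell'$ is standard exponential. Independently, $w$ is extended to a continuous path on $\R$ according to a regular conditional law of $U$ given $U^0=w$. Then $w'$ is the past of this extension seen from time $\ell'$. By the randomization lemma (Lemma 3.22 in \cite{ka}), there is a Borel map $F:D\times\R\to D$ such that $F(\chi,b)$ has law $\kappa(\chi,\cdot)$ when $b$ is standard normal. After a modification on null sets of values of $b$, we may assume that always
\begin{equation}\label{match}
w'(-\ell')=w(0),\quad\mbox{where }(\ell',w')=F((\ell,w),b).
\end{equation}

Let $\Sigma$ be the set of triples $(\chi,u,b)\in D\times[0,1)\times\R$ such that $b=0$ if $u=0$. Given a Brownian motion $B$, define a motion on $\Sigma$ as follows. The phase $u$ increases at speed $1/\ell$ while $\chi=(\ell,w)$ stays fixed. We let $db=\sqrt{2/\ell}\,dB$ while $u<1/2$, and keep $b$ constant afterwards. When $u$ reaches $1$, the state becomes $(F(\chi,b),0,0)$. From the third cycle on, the lengths are independent standard exponential variables, so the motion is defined for all times. After any stopping time, it is given by the same Borel function of the current state and of the later increments of $B$. It is therefore strong Markov.

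We now change the topology so as to remove its jumps. Let $\chi\mapsto\langle\chi\rangle$ be a Borel injection of $D$ into $[0,1]$, let $\bar u=\max(2u-1,0)$, and define $j:\Sigma\to\mathbb C\times\R^3\times\R^k$ by
\[j(\chi,u,b)=\Big(e^{2i\pi u},\ b\sin\pi u,\ \langle\chi\rangle\sin\pi u,\ (1-\bar u)\langle\chi\rangle+\bar u\langle F(\chi,b)\rangle,\ w((u-1)\ell)\Big).\]
The first coordinate determines $u$. If $u\ne0$ the next two determine $b$ and $\chi$, and if $u=0$ the fourth determines $\chi$. So $j$ is injective and $S=j(\Sigma)$ is Borel. The image under $j$ of the motion is continuous within a cycle, because $b$ is constant when $\bar u>0$. As $u\to1$, it tends to $j(F(\chi,b),0,0)$, by (\ref{match}). This image is thus a diffusion $\{\Theta,\mathbb Q_\theta\}$ on $S$. We take for $y$ the last coordinate.\\

Next we construct the stationary version. Let $\chi$ consist of $U^0$ and an independent standard exponential length, let $B$ be an independent Brownian motion on $[0,1]$, and set $\chi'=F(\chi,B_1)$. Randomizing the conditional law of $B$ given $(\chi,\chi')$, we obtain a Borel map $\Xi$ such that, for an independent uniform variable $V$,
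\begin{equation}\label{transfer}
(\chi,\chi',\Xi(\chi,\chi',V))\ed(\chi,\chi',B).
\end{equation}
Let $\Pi$ be a Poisson process on $\R$ with unit rate, whose points $T$ carry independent uniform marks $V_T$, and which is independent of $U$. Denote by $T^+$ the point which follows $T$. Set
\[\chi_T=(T^+-T,\,U^{T^+}),\qquad B^T=\Xi(\chi_T,\chi_{T^+},V_T),\]
and, for $s=T+u(T^+-T)$ with $u\in[0,1)$,
\[\Theta_s=j(\chi_T,u,B^T_{2u\wedge1}).\]
This process is stationary and $y(\Theta_s)=U_s$.

To identify its transitions, fix $a\in\R$ and let $T_1<T_2<\cdots$ be the points of $\Pi$ after $a$. Let $\mathcal H_n$ be generated by the points up to $T_{n+1}$, the marks of the points strictly before $T_n$, and $U^{T_{n+1}}$. Since $U$ is stationary and independent of $\Pi$, the variable $\chi_{T_n}$ has the law of $\chi$, and given $\mathcal H_n$, the variables $\chi_{T_{n+1}}$ and $V_{T_n}$ are independent with laws $\kappa(\chi_{T_n},\cdot)$ and uniform. By (\ref{transfer}), $B^{T_n}$ is a Brownian motion independent of $\mathcal H_n$, and $\chi_{T_{n+1}}=F(\chi_{T_n},B_1^{T_n})$ a.s. Moreover $B^{T_n}$ is $\mathcal H_{n+1}$-measurable. So given $\mathcal H_1$, the process $\Theta_{T_1+\cdot}$ has law $\mathbb Q_{\Theta_{T_1}}$. Since $T_1$ and the path of $\Theta$ up to $T_1$ are $\mathcal H_1$-measurable, the Markov property with kernel $\mathbb Q$ holds at a fixed time $s$ on the event $\{T_1\le s\}$. Letting $a\to-\infty$ shows that $\Theta$ is a stationary version of our diffusion.

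Let $\mathcal G_a$ be generated by the restrictions of $U$ and of the marked process $\Pi$ to $(-\infty,a]$. If $\Pi$ has two points in $(s,a]$, then the path of $\Theta$ up to time $s$ is a function of these restrictions. This event has probability tending to $1$ as $s\to-\infty$. Hence the remote past of $\Theta$ is contained in every $\mathcal G_a$, up to null sets. Now $U$ and $\Pi$ are independent and both have trivial remote pasts. By reverse martingale convergence, for bounded functionals $\varphi_1$ and $\varphi_2$, the variable $\e(\varphi_1(U)\varphi_2(\Pi)\,|\,\mathcal G_a)$ tends to a constant as $a\to-\infty$. So $\bigcap_a\mathcal G_a$ is trivial, and $(ii)$ is proved.\\

For the last assertion, take $Y=\psi(X)$ under $\p_0$, where $X$ is the history process and $\psi$ is given by Theorem \ref{th2} $(i)$. Suppose that $Y=g(Z)$, with $Z$ a self-similar diffusion in $\R^3$ issued from $0$ and $g$ homogeneous. For all $t>0$ we have $Y_t\neq0$, so $Z_t\ne0$, and $W^{(t)}=\arg\psi^{-1}(g(\arg Z_t))$. This contradicts Proposition \ref{triod} for $\gamma=\arg Z$.
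\end{proof}

\begin{remark}
The pair $(g(Z),Z)$ is also a self-similar diffusion. So every process $Y$ which satisfies $(i)$ consists of the first $k$ coordinates of a self-similar diffusion in $\R^{k+4}$.
\end{remark}

\subsection{Markovian lifts of fractional Brownian motion.}

The diffusion built in Theorem \ref{th3} knows a part of the future of $Y$. For fractional Brownian motion this can be avoided, and the minimal dimension can then be computed. Let $H\in(0,1)$ with $h:=H-1/2\ne0$, and let $Y$ be the centered continuous Gaussian process with $Y_0=0$ and $\e(Y_t-Y_s)^2=|t-s|^{2H}$. We use the Molchan--Golosov representation, see \cite{nvv} or Section 5.1.3 of \cite{nu}. There is a Brownian motion $W$, with the same completed filtration as $Y$, such that $Y_t=\int_0^tK(t,s)\,dW_s$, where for some constant $c_H>0$,
\[K(t,s)=c_Hs^{-h}\Big(t^h(t-s)^h-h\int_s^tu^{h-1}(u-s)^h\,du\Big).\]
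This kernel is homogeneous of degree $h$, and
\begin{equation}\label{dK}
\partial_tK(t,s)=c_Hh\,t^{2h-1}s^{-h}(1-s/t)^{h-1}.
\end{equation}

\begin{definition}
A lift of $Y$ in $\R^d$ is a diffusion $Z$ on a Borel subset of $\R^d$, issued from a fixed point, together with a continuous function $g$ on this set, such that $Y=g(Z)$ and $W$ is a Brownian motion in the filtration of $Z$. The lift is self-similar if $Z$ is an ssMp with index $1/H$ issued from $0$ and $g$ is homogeneous.
\end{definition}

\begin{theorem}\label{th4}
Fractional Brownian motion with $H\ne1/2$ has a self-similar lift in $\R^d$ if and only if $d\ge4$. It has a lift in $\R^d$ if and only if $d\ge3$. In both cases the lift can be chosen to be Feller on its state space and to generate the same filtration as $Y$.
\end{theorem}

\begin{proof}
Set $q(s)=K(1,s)$. The formula for $K$ gives $|q(s)|\le C(s(1-s))^{-|h|}$. By Euler's identity, $sq'(s)=hq(s)-\partial_tK(1,s)$, so that $|q'(s)|\le C(s(1-s))^{-|h|-1}$. Choose $\beta\in(|h|,1/2)$. Then
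\[y(w)=q(1/2)w(1)-\int_0^{1/2}q'(s)w(s)\,ds+\int_{1/2}^1q'(s)(w(1)-w(s))\,ds\]
is a bounded linear form on $S_\beta$, and integration by parts shows that $Y_t=t^Hy(W^{(t)})$. Since $\beta>-h$, we have $p\ge1$ in the definition of the history process $X$, so $|y|/N$ is bounded. By Lemma \ref{susp}, $Y=g_0(X)$ under $\p_0$, where $g_0$ is continuous and homogeneous. The two parts of Theorem \ref{th2}, with $\mu=\delta_0$, now give the required lifts in $\R^4$ and $\R^3$, and hence in all higher dimensions.\\

For the converse, let $\nu_x$ be the law of $g_0(X)$ under $\p_x$. We first prove that $x\mapsto\nu_x$ is injective. Let $x$ be the path $w$ on $[0,a]$. Under $\p_x$, the variable $g_0(X_u)$ is Gaussian with variance $u^{2H}v(a/u)$, where
\[v(b)=\int_b^{b+1}K(b+1,s)^2\,ds=(b+1)^{2H}\int_{b/(b+1)}^1q(s)^2\,ds.\]
The function $v$ is continuous and $v(0)=1$. Moreover $v(1)$ is the conditional variance of $Y_2-Y_1$ given the past at time $1$. Since $\e(Y_1(Y_2-Y_1))=2^{2H-1}-1\ne0$, we have $v(1)<1$. If two lengths $a<a'$ gave the same variances, then $v(b)=v(ba/a')$ for all $b$, and iteration would make $v$ constant. So $\nu_x$ determines $a$.

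Assume that $a>0$ and put $J(\varphi)=\varphi(a)w(a)-\int_0^a\varphi'(s)w(s)\,ds$. For $t>a$, the mean of $g_0(X_{t-a})$ is $J(K(t,\cdot))$. Indeed, both are equal to $\int_0^aK(t,s)w'(s)\,ds$ when $w$ is smooth, and both are continuous in $w$. By linearity, it suffices to show that $w=0$ if this mean vanishes for all $t>a$. Differentiate in $t$ by means of (\ref{dK}) and expand $(1-s/t)^{h-1}$ in powers of $s/t$. These operations are legitimate because $|w(s)|\le Cs^\beta$ and $\beta>h$. All the coefficients of the expansion are positive, so for every $n\ge1$,
\[0=J(s^{n-h})=(n-h)\int_0^as^{n-1}\,s^{-h}(w(a)-w(s))\,ds.\]
By the Weierstrass theorem $w$ is constant, hence zero. This proves injectivity.\\

Now let $(Z,g)$ be a lift, let $\nu'_z$ be the law of $g(Z)$ when $Z$ starts from $z$, and set $X_t=W|_{[0,t]}$. Let $T$ be a bounded stopping time of the filtration of $Z$. The conditional law of $Y_{T+\cdot}$ given $\mathcal F_T$ is $\nu'_{Z_T}$, by the strong Markov property. It is also $\nu_{X_T}$, because $W$ is a Brownian motion in this filtration. By optional section, a.s.,
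\begin{equation}\label{same}
\nu'_{Z_t}=\nu_{X_t}\quad\mbox{for all }t\ge0.
\end{equation}
By injectivity, we can define $\phi(z)=\arg x$ whenever $\nu'_z=\nu_x$ with $x\ne0$. Then a.s.~$\phi(Z_t)=W^{(t)}$ for all $t>0$. As $Z$ obeys the zero-one law and $\R^2$ embeds in $\mathbb S^2$, Proposition \ref{triod} shows that $d\ge3$.

Assume finally that the lift is self-similar. Since $\nu'_0=\nu_0$, identity (\ref{same}) and injectivity imply that $Z_t\ne0$ for all $t>0$. The laws $\nu_{cx}$ and $\nu'_{cz}$ are the images of $\nu_x$ and $\nu'_z$ under the same rescaling of paths, so $\phi(cz)=\phi(z)$. Hence $\phi(\arg Z_t)=W^{(t)}$ for all $t>0$, and Proposition \ref{triod} shows that $d\ge4$.
\end{proof}

\end{document}
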